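# A short proof of the Kodaka–Teruya conjugacy theorem for Rohlin coactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two approximately unitarily equivalent Rohlin coactions of a finite dimensional C\*-Hopf algebra on a separable unital C\*-algebra are conjugate by an approximately inner automorphism. We give a short, elementary proof of this theorem of Kodaka and Teruya, starting from their original definitions. The main observation is that compressing a coaction by a Rohlin projection gives an isomorphism. Its inverse supplies all the unitaries that the proof needs.

## 1. Introduction

We prove the following result [KT, Theorem 10.7]. Numbers in [KT] refer to the arXiv version of September 2012, and the definitions are recalled in Section 2.

**Theorem.** *Let $K$ be a finite dimensional C\*-Hopf algebra and $A$ a separable unital C\*-algebra. Let $\rho,\sigma:A\to A\otimes K$ be approximately unitarily equivalent coactions with the Rohlin property. Then there is an approximately inner automorphism $\theta$ of $A$ such that*
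$$\sigma=(\theta\otimes\mathrm{id})\circ\rho\circ\theta^{-1}.$$

### Previous proofs

The case of finite groups is due to Izumi [I, Theorem 3.5]. Kodaka and Teruya follow his strategy, using twisted coactions and long computations with comatrix units.

The simplest earlier proof that I know is that of Barlak, Szabó and Voigt [BSV, Theorem 5.10]. Their theorem is more general: it covers coexact compact quantum groups and nonunital algebras. Coexactness was later removed in [GKL, Theorem 5.12]. This route to the Theorem has two parts.

1. The Kodaka–Teruya definition is converted into an *equivariant splitting*, that is, an equivariant homomorphism $\Phi:A\otimes K\to A^\infty$ with $\Phi(\rho(a))=a$. This uses a duality theorem built on Takesaki–Takai duality and braided tensor products [BSV, Theorem 4.12 and Remark 6.2].
2. From the splitting one proves an existence theorem and a uniqueness theorem for equivariant homomorphisms. An equivariant Elliott intertwining then combines them, as in [GS].

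Recently Anshu and Lee [AL, §3] revisited the first part for saturated actions. They define a map $K\to A^\infty$ by a Fourier formula and verify its algebraic properties by Sweedler calculus.

### What is new

The new ingredient is Lemma 2. If $p$ is a Rohlin projection, then
$$b\longmapsto(p\otimes1)\rho(b)$$
is visibly an equivariant homomorphism on the algebra of those $b$ for which the two factors commute. A few lines show that it is bijective onto $pA^\infty p\otimes K$. We obtain $\Phi$ by inverting it, so there is no formula whose multiplicativity or unitarity has to be checked.

The existence of $p$ is due to [KT]. Lemma 1 gives a new proof, which only applies the Haar state and the counit to the defining equations. These two lemmas replace the whole of part 1, with no duality theory, braided tensor products, index theory, saturation or comatrix units.

In place of part 2 we join two known ideas. We push unitaries through $\Phi$, as in [BSV, §5], and then pass directly to an Evans–Kishimoto induction [EK, I]. Neither the existence theorem nor the uniqueness theorem is needed.

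The proof uses no result of [KT], [BSV], [GKL] or [AL]. Beyond elementary C\*-algebra theory, it needs only the Haar states and the crossed product that appears in the definition of the Rohlin property.

## 2. Definitions

### Hopf algebras

Let $H=K^*$ be the dual C\*-Hopf algebra. We write $\Delta,\epsilon,S$ for the structure maps of both $K$ and $H$, and $\Delta(k)=k_{(1)}\otimes k_{(2)}$.

We use the following standard facts [SP, VD]. The algebra $K$ has a faithful Haar state $e$, which satisfies
$$(\mathrm{id}\otimes e)\Delta(k)=(e\otimes\mathrm{id})\Delta(k)=e(k)1.$$
Likewise $H$ has a faithful Haar state $\tau$. As elements $e\in H$ and $\tau\in K$, they are projections, and
$$fe=ef=\epsilon(f)e\quad(f\in H),\qquad k\tau=\tau k=\epsilon(k)\tau\quad(k\in K).$$
Put $\lambda=e(\tau)=\tau(e)>0$. In fact $\lambda=1/\dim K$, but the proof does not use this.

### Coactions

A *coaction* of $K$ on a unital C\*-algebra $B$ is a unital \*-homomorphism $\rho:B\to B\otimes K$ with
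$$(\rho\otimes\mathrm{id})\rho=(\mathrm{id}\otimes\Delta)\rho,\qquad(\mathrm{id}\otimes\epsilon)\rho=\mathrm{id}.$$
It defines an action of $H$ by $f\cdot b=(\mathrm{id}\otimes f)\rho(b)$. A linear map is *equivariant* if it intertwines the coactions, or equivalently the $H$-actions.

We always give $K$ the coaction $\Delta$, and give $B\otimes K$ the coaction $\mathrm{id}\otimes\Delta$. Thus $f\cdot(b\otimes k)=b\otimes(f\cdot k)$, and the first coaction identity says that $\rho:B\to B\otimes K$ is equivariant.

Let $E(b)=e\cdot b$. Then $\rho(E(b))=E(b)\otimes1$, and hence $E(cE(b))=E(c)E(b)$. The slice map $\mathrm{id}\otimes e$ is faithful and $\rho$ is injective, so $E$ is faithful.

We need one familiar identity:
$$H\cdot\tau=K.\tag{1}$$
To prove it, multiply $k\otimes1=\Delta(k_{(1)})(1\otimes Sk_{(2)})$ on the left by $\Delta(\tau)$. This gives $\Delta(\tau)(k\otimes1)=\Delta(\tau)(1\otimes Sk)$. Applying $\mathrm{id}\otimes e$ gives $\lambda k=f\cdot\tau$, where $f(l)=e(l\,Sk)$.

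### Sequence algebras

Let $A^\infty=\ell^\infty(\mathbb N,A)/c_0(\mathbb N,A)$. It contains $A$ as the constant sequences. Coactions extend termwise to $A^\infty$, and we keep the same symbols for them. By polar decomposition, every unitary in a sequence algebra lifts to a sequence of unitaries.

Coactions $\rho,\sigma$ on $A$ are *approximately unitarily equivalent*, written $\rho\approx\sigma$, if $\sigma(a)=v\rho(a)v^*$ for all $a\in A$ and some unitary $v\in A^\infty\otimes K=(A\otimes K)^\infty$. Equivalently, there are unitaries $v_n\in A\otimes K$ with $v_n\rho(a)v_n^*\to\sigma(a)$ for all $a\in A$.

### The Rohlin property

The crossed product $A\rtimes H$ is the vector space $A\otimes H$, with $a\otimes f$ written $af$. It contains $A$ and $H$ as subalgebras. Its multiplication and dual coaction are given by
$$fa=(f_{(1)}\cdot a)f_{(2)},\qquad\hat\rho(af)=af_{(1)}\otimes f_{(2)}.$$
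Taking coefficients in a basis of $H$ identifies $(A\rtimes H)^\infty$ with $A^\infty\rtimes H$.

Following [KT, Definitions 4.1 and 5.1], $\rho$ has the *Rohlin property* if $\hat\rho$ is approximately representable. This means that there is a unitary $w\in(A^\infty\rtimes H)\otimes H$ such that, in leg notation,
$$\hat\rho(c)=w(c\otimes1)w^*\qquad(c\in A\rtimes H),\tag{2}$$
$$w_{12}w_{13}=(\mathrm{id}\otimes\Delta)(w)=(\hat\rho\otimes\mathrm{id})(w)\,w_{12}.\tag{3}$$

A *Rohlin projection* for $\rho$ is a projection $p\in A^\infty\cap A'$ with $E(p)=\lambda1$.

## 3. The proof

### Step 1. The Rohlin projection

**Lemma 1.** *If $w$ satisfies (2) and (3), then $p=(\mathrm{id}\otimes\tau)(w)$ is a Rohlin projection.*

*Proof.* Apply $\tau$ to the last leg of (3):
$$w(p\otimes1)=p\otimes1=\hat\rho(p)\,w.$$
Applying $\mathrm{id}\otimes\tau$ to the first equality gives $p^2=p$. Since $\|p\|\le1$, $p$ is a projection. The second equality and the adjoint of the first now give
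$$\hat\rho(p)=(p\otimes1)w^*=p\otimes1.$$
Hence $p=(\mathrm{id}\otimes\tau)\hat\rho(p)$. This lies in $A^\infty$, because $(\mathrm{id}\otimes\tau)\hat\rho(bf)=\tau(f)b$. By (2), $w$ commutes with $A\otimes1$, so $p$ commutes with $A$.

Applying $\epsilon$ to the last leg of the first equality in (3) gives $(\mathrm{id}\otimes\epsilon)(w)=1$. Thus $(1\otimes e)w=1\otimes e$. By (2) with $c=e$,
$$(e\otimes1)\,w\,(e\otimes1)=(e\otimes1)\Delta(e)\,w=(e\otimes e)\,w=e\otimes e.$$
Apply $\mathrm{id}\otimes\tau$ to get $epe=\lambda e$. On the other hand, $epe=(e_{(1)}\cdot p)e_{(2)}e=E(p)e$. Since $b\mapsto be$ is injective on $A^\infty$, we get $E(p)=\lambda1$. ∎

### Step 2. Compression is an isomorphism

For an action $\alpha$ of a finite group $G$, the next lemma is a familiar fact: if $\sum_g\alpha_g(p)=1$, then the block diagonal algebra $\bigoplus_g\alpha_g(p)B\alpha_g(p)$ is isomorphic to $C(G,pBp)$.

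**Lemma 2.** *Let $\rho$ be a coaction of $K$ on a unital C\*-algebra $B$, and let $p\in B$ be a projection with $E(p)=\lambda1$. Put $P=p\otimes1$ and*
$$D=\{b\in B:\ P\rho(b)=\rho(b)P\}.$$
*Then $D$ is an $H$-invariant unital C\*-subalgebra of $B$, and*
$$\Psi:D\to pBp\otimes K,\qquad\Psi(b)=P\rho(b),$$
*is an equivariant \*-isomorphism.*

*Proof.* Clearly $D$ is a unital C\*-subalgebra and $\Psi$ is a unital \*-homomorphism. The map $\rho$ is equivariant, and so are left and right multiplication by $P$ on $B\otimes K$. Hence $D$ is invariant and $\Psi$ is equivariant.

*Injectivity.* If $\Psi(b)=0$, then $pE(b^*b)=(\mathrm{id}\otimes e)\Psi(b^*b)=0$. Applying $E$ gives $\lambda E(b^*b)=0$, so $b=0$.

*Surjectivity.* The projection $1\otimes\tau$ is central, and $\rho(b)(1\otimes\tau)=b\otimes\tau$ for every $b\in B$. Put
$$z=P\rho(p)\big(1\otimes(1-\tau)\big)=P\rho(p)-p\otimes\tau.$$
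Then $zz^*=P\rho(p)P-p\otimes\tau$, so
$$(\mathrm{id}\otimes e)(zz^*)=pE(p)p-\lambda p=0.$$
Thus $z=0$. For $c\in pBp$ it follows that
$$P\rho(c)=P\rho(p)\rho(c)=(p\otimes\tau)\rho(c)=c\otimes\tau.$$
Applying this to $c^*$ and taking adjoints gives $\rho(c)P=c\otimes\tau$ as well. So $c\in D$ and $\Psi(c)=c\otimes\tau$. By equivariance, $\Psi(f\cdot c)=c\otimes(f\cdot\tau)$ for all $f\in H$. By (1), these elements span $pBp\otimes K$. ∎

### Step 3. One inner perturbation

For $\gamma\in\operatorname{Aut}(A)$, write $\gamma_*\rho=(\gamma\otimes\mathrm{id})\circ\rho\circ\gamma^{-1}$.

**Lemma 3.** *Let $\rho\approx\sigma$ be coactions on $A$, and suppose that $\rho$ has a Rohlin projection. For every finite $F\subset A$ and $\delta>0$ there is an inner automorphism $\gamma$ of $A$ such that, for all $a\in F$,*
$$\|(\gamma_*\rho)(a)-\sigma(a)\|<\delta,\qquad\|\gamma^{\pm1}(a)-a\|<\|\rho(a)-\sigma(a)\|+\delta.$$

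*Proof.* Apply Lemma 2 to $B=A^\infty$ and the Rohlin projection $p$. Since $P$ commutes with $A\otimes K$, we have $A\subset D$, and
$$\Phi:(A\otimes K,\mathrm{id}\otimes\Delta)\to(A^\infty,\rho),\qquad\Phi(y)=\Psi^{-1}(Py),$$
is an equivariant unital \*-homomorphism. By construction, $\Phi(\rho(a))=a$ for $a\in A$.

The map $\sigma:(A,\sigma)\to(A\otimes K,\mathrm{id}\otimes\Delta)$ is also equivariant. Hence $\varphi=\Phi\circ\sigma$ satisfies
$$\rho\circ\varphi=(\varphi\otimes\mathrm{id})\circ\sigma,\qquad\|\varphi(a)-a\|=\|\Phi(\sigma(a)-\rho(a))\|\le\|\sigma(a)-\rho(a)\|.\tag{4}$$

Choose unitaries $v_n\in A\otimes K$ with $v_n\rho(a)v_n^*\to\sigma(a)$. The unitaries $u_n=\Phi(v_n)\in A^\infty$ satisfy
$$u_nau_n^*=\Phi(v_n\rho(a)v_n^*)\longrightarrow\varphi(a)\qquad(a\in A).$$
Since $\sigma(a)$ is a finite sum of elementary tensors, also $(u_n\otimes1)\sigma(a)(u_n^*\otimes1)\to(\varphi\otimes\mathrm{id})\sigma(a)$. By (4), for large $n$ the unitary $u=u_n$ therefore satisfies, for all $a\in F$,
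$$\|\rho(uau^*)-(u\otimes1)\sigma(a)(u^*\otimes1)\|<\delta,\qquad\|uau^*-a\|<\|\rho(a)-\sigma(a)\|+\delta.$$

Lift $u$ to a sequence of unitaries in $A$. A sufficiently late term satisfies the same finitely many strict inequalities, so we may assume $u\in A$. Take $\gamma=\operatorname{Ad}u^*$, and note that $\|u^*au-a\|=\|uau^*-a\|$. ∎

### Step 4. Proof of the Theorem

By Lemma 1, both $\rho$ and $\sigma$ have Rohlin projections. If $\gamma=\operatorname{Ad}u$ is inner, then $\gamma$ carries a Rohlin projection for $\rho$ to one for $\gamma_*\rho$, and
$$\gamma_*\rho=\operatorname{Ad}\big((u\otimes1)\rho(u^*)\big)\circ\rho\approx\rho.$$
The same holds for $\sigma$. So Lemma 3 applies to any pair of inner conjugates of $\rho$ and $\sigma$, in either order.

Let $a_1,a_2,\dots$ be dense in $A$. Put $\rho_0=\rho$, $\rho_1=\sigma$ and $\theta_0=\theta_1=\mathrm{id}$. Once $\theta_0,\dots,\theta_n$ are defined, let
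$$F_n=\{\theta_k(a_i):0\le k\le n,\ 1\le i\le n\}.$$
For $n=0,1,2,\dots$ in turn, apply Lemma 3 to the pair $(\rho_n,\rho_{n+1})$, with $F=F_{n+1}$ and $\delta=2^{-n-1}$. Call the resulting inner automorphism $\gamma_n$, and put
$$\rho_{n+2}=(\gamma_n)_*\rho_n,\qquad\theta_{n+2}=\gamma_n\theta_n.$$
Thus $\rho_{2n}=(\theta_{2n})_*\rho$ and $\rho_{2n+1}=(\theta_{2n+1})_*\sigma$.

Let $n\ge1$ and $a\in F_n$. The first estimate of Lemma 3 at stage $n-1$ gives
$$\|\rho_{n+1}(a)-\rho_n(a)\|<2^{-n}.\tag{5}$$
The second estimate at stage $n$ then gives $\|\gamma_n^{\pm1}(a)-a\|<2^{1-n}$. For $n\ge i$, both $\theta_n(a_i)$ and $a_i$ lie in $F_n$. Hence
$$\|\theta_{n+2}(a_i)-\theta_n(a_i)\|<2^{1-n},\qquad\|\theta_{n+2}^{-1}(a_i)-\theta_n^{-1}(a_i)\|=\|\gamma_n^{-1}(a_i)-a_i\|<2^{1-n}.$$

These bounds are summable and all the maps are isometric. So $(\theta_{2n})$, $(\theta_{2n+1})$ and their inverses converge pointwise on $A$. Pointwise limits of contractions respect composition, so $\alpha=\lim\theta_{2n}$ and $\beta=\lim\theta_{2n+1}$ are automorphisms. For the same reason, $\rho_{2n}\to\alpha_*\rho$ and $\rho_{2n+1}\to\beta_*\sigma$ pointwise.

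By (5), $\alpha_*\rho=\beta_*\sigma$. Therefore
$$\theta=\beta^{-1}\alpha=\lim_n\theta_{2n+1}^{-1}\theta_{2n}$$
is an approximately inner automorphism with $\theta_*\rho=\sigma$. ∎

## 4. A remark on the 2012 formula

This remark is not used above. It shows that our unitary $\Phi(v)$ is not a rewriting of the element used in the original argument.

Let $N=\dim K$. Lemma 10.1 and Remark 2.1 of the September 2012 version of [KT] together assert that
$$x=N(\mathrm{id}\otimes e)(v\rho(p))$$
is unitary for every unitary $v\in A\otimes K$ with $(\mathrm{id}\otimes\epsilon)(v)=1$. This can fail when $K$ is noncommutative.

Take a Rohlin coaction on a nonzero algebra $A_0$, for instance the one in [KT, §7], with $p$ as in Lemma 1. Put $J(k)=N(\mathrm{id}\otimes e)((1\otimes k)\rho(p))$. Recall that $e$ is a trace, $\lambda=1/N$, and $S$ is an involutive \*-antiautomorphism [SP]. Since $\Phi(1\otimes\tau)=p$, the proof of (1) gives $J(k)=\Phi(1\otimes Sk)$. So $J$ is an injective \*-*anti*homomorphism.

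Let $(k_{ij})$ be matrix units of a summand $M_d$ of $K$ with $d\ge2$, and put $q=\sum_ik_{ii}$. Extend the coaction to $A=M_d\otimes A_0$, trivially on the first factor, and let $(m_{ij})$ be matrix units of that factor. Then
$$v=\sum_{i,j}m_{ij}\otimes k_{ji}+1\otimes(1-q)$$
is a unitary with $(\mathrm{id}\otimes\epsilon)(v)=1$. The elements $g_{ij}=J(k_{ji})$ are nonzero matrix units in $A_0^\infty$. Hence $x(1\otimes J(q))=\sum_{i,j}m_{ij}\otimes g_{ij}$ is $d$ times a nonzero projection, and $x$ is not unitary. By contrast, $\Phi(v)$ is always unitary, because $\Phi$ is a unital \*-homomorphism.
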